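# Exact Floquet-surface bound states in the continuum in a resonantly driven 1D tilted lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the edge of a resonantly driven, tilted, defect-free lattice carries an exact bound state in the continuum (BIC). For single-tone hopping $C+F\cos\omega t$, finite-lattice spectra have suggested robust Floquet-surface BICs over a wide range of parameters. We prove, with no restriction on frequency or amplitude, that the semi-infinite lattice has no BIC for almost every $(C,F)$. The surface states are nevertheless long-lived to all orders in $F$. We then prove that one weak overtone, of amplitude $O(F^p)$ at a sufficiently high frequency $p\omega$, removes their radiation completely. This gives exact, exponentially localized BICs in infinitely many windows, centered at the zeros of $J_0(2C/\omega)$. The states survive any sufficiently weak static on-site and hopping disorder once the overtone amplitude is readjusted.

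## I. Introduction

A bound state in the continuum (BIC) is a normalizable state whose energy lies inside a band of extended states [1]. In a static 1D lattice, surface BICs can be produced by designing the potential [2]. Periodic driving offers other routes. Floquet BICs were found in driven lattices with inhomogeneous hopping [3] and for two interacting particles at a lattice edge [4]. Driving can also bind a single particle to a defect-free edge, at a quasienergy outside the band [5].

Zhu, Ke, Liu, Zhou and Zhong [6] reported single-particle Floquet-surface BICs in a defect-free tilted lattice whose hopping is modulated at the Bloch frequency. Diagonalizing 41 sites, they found edge states inside the band over an interval of hopping strengths, apparently stable against disorder. Their high-frequency expansion explains the first state that leaves the band. It does not reach the regime in which this state enters the band again. Later work obtained Floquet BICs in topological waveguide arrays [7], in dissipative lattices [8], and by a space-time symmetry of a plaquette coupled to a guide [9].

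A finite lattice cannot distinguish a BIC from a very narrow resonance. Driven edge states can leak slowly [10], and in a driven point-interaction model bound states survive only for exceptional waveforms [11]. Embedded eigenvalues typically persist on sets of positive codimension [12], and parameter counting suggests the same for Floquet lattices [13]. Such counting does not decide a given two-parameter model, because its radiation amplitude might vanish identically. Nor does it show that any BIC exists.

In this paper we settle both points for the tilted lattice. The single-tone model of Ref. [6] has no BIC outside a parameter set of zero area, so its robust BICs are not exact. One additional weak harmonic produces exact BICs, with uniform positive hopping and no protecting symmetry. We know of no earlier proof of either statement.

Section II introduces the model and states the results. Section III proves them, and Sec. IV concludes.

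## II. Floquet-surface BICs of the semi-infinite lattice

### A. The model

On the sites $n\ge1$, let $S|n\rangle=|n+1\rangle$, $K=S+S^\dagger$ and $N|n\rangle=n|n\rangle$. We study $i\dot\psi=H(t)\psi$ with

$$H(t)=J(t)K+\omega N,\qquad J(t)=C+F\cos\omega t+G\cos p\omega t, \tag{1}$$

where $p\ge2$ is an integer. For $G=0$ this describes one edge of the lattice of Ref. [6]. The other edge has $N\to-N$, and is mapped to this one by $\psi_n(t)\to(-1)^n\psi_n(-t)$. We set $\omega=1$, take $F>0$, and write $\varepsilon=F/2$.

A Floquet state of quasienergy $E$ satisfies $\psi(t+2\pi)=e^{-2\pi iE}\psi(t)$. It is *bound* if it is square summable. The continuum is $[-F,F]$ modulo 1 (Sec. III A). We call channel $j\in\mathbb Z$ *open* if $|E-j|\le F$, and *closed* otherwise. A BIC is a bound state with an open channel.

The undriven Hamiltonian $H_0=N+CK$ is a Wannier–Stark ladder with an edge [14]. Its levels $E_1(C)<E_2(C)<\cdots$ solve $J_{-E}(2C)=0$, where $J_\nu$ is the Bessel function. Let $2C_s$ be the $s$th positive zero of $J_0$, so that $E_s(C_s)=0$.

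### B. Existence and robustness of Floquet-surface BICs

**Theorem 1.** *Let $G=0$. There is a countable set $\mathcal C\subset\mathbb R$ such that, for each $C\notin\mathcal C$, a BIC exists for at most countably many $F>0$. In particular, the parameters $(C,F)$ that support a BIC form a set of zero area.*

For $F\ge1/2$ the continuum fills the quasienergy zone, so for almost all such parameters there is no bound state at all.

To include disorder, let $V$ be any static, real, symmetric, tridiagonal matrix.

**Theorem 2.** *Fix $s\ge1$. For every sufficiently large $p$ there are $\eta>0$ and real-analytic functions $E,\gamma$ of $(C,F^2,V)$, defined for $|C-C_s|,F,\|V\|<\eta$, with the following properties.*

*(i) If*
$$G=2\,(F/2)^p\,\gamma(C,F^2,V), \tag{2}$$
*then $H(t)+V$ has a Floquet state of quasienergy $E=E_s(C)+O(F^2+\|V\|)$ with $\sum_nF^{-2n}|\psi_n|^2<\infty$.*

*(ii) If $V$ vanishes or decays at infinity, this state is a BIC whenever $|E|\le F$. For $V=0$ this is the window*
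$$|C-C_s|\le\frac{F}{4C_sJ_1(2C_s)^2}+O(F^2). \tag{3}$$

*(iii) For $V=0$, no other value of $\gamma$ within $\eta$ of $\gamma_*=\gamma(C_s,0,0)$ gives a BIC.*

Thus exactly one parameter must be tuned. The tolerated disorder strength $\eta$ does not shrink as $F\to0$. For nondecaying $V$ the continuum may change, but the state remains an exact localized eigenstate.

### C. Surface branches and finite-lattice spectra

An overbar denotes the average over one period.

**Proposition 3.** *Let $G=0$.*

*(a) There is no bound state at $C=0$. Along any analytic family of normalized bound states,*
$$dE=\chi\,dF-\frac2C\,\overline{J^2|\psi_1|^2}\,dC,\qquad|\chi|<1. \tag{4}$$

*(b) The number of bound states outside the continuum is nonincreasing in $F$. It is at least $\#\{k:\operatorname{dist}(E_k(C),\mathbb Z)>2F\}$.*

*(c) Fix $s$ and $L\ge1$. For small $F$ in the window (3), there is a solution that stays within $O(F^{L+1}|t|)$ of a periodic state, up to a phase. That periodic state is within $O(F)$ of the $s$th normalized eigenvector of $H_0$.*

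Parts (a) and (b) hold at every frequency. Part (c) shows why the leakage is hard to see numerically.

For $\omega=8$ and $F=1$, the leading term of Eq. (3) with $s=1$ gives $8.85<C<10.39$. Reference [6] found in-band surface states for $8.8<C<10.3$.

## III. Analysis at arbitrary driving frequency

### A. Radiation channels and complex time

Put $x=e^{-it}$. We allow complex drives $J=C+ax+b/x+\cdots$, where the dots stand for finitely many higher harmonics. The physical case is $a=b=\varepsilon$. The rotated state $\phi=e^{iNt}\psi$ obeys

$$i\dot\phi=J\,(x^{-1}S+xS^\dagger)\phi. \tag{5}$$

The generator is bounded and entire in $t$ on each space $\ell^2_\rho=\{\phi:\rho^N\phi\in\ell^2\}$, $\rho>0$. Solutions are therefore entire in $t$.

**Fredholm property.** The generator is a Toeplitz operator with symbol $J(z/x+x/z)$, whose time average is

$$\lambda(z)=az+b/z .$$

Toeplitz operators with continuous symbols commute modulo compact operators. Hence the one-period propagator $U$ is a compact perturbation of the Toeplitz operator with symbol $e^{-2\pi i\lambda(z)}$.

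Call $z$ a *root* of channel $j$ if $\lambda(z)=E-j$. By the Toeplitz index theorem [15], $U-e^{-2\pi iE}$ is Fredholm on $\ell^2_\rho$ exactly when no root has modulus $\rho$. Its index is minus the winding number of $e^{-2\pi i\lambda(z)}-e^{-2\pi iE}$ on $|z|=\rho$. Taking $\rho=1$ identifies the continuum, and a decaying $V$ does not change it.

We shall use a standard compactness fact. If operators converge in norm to a Fredholm operator, their normalized null vectors have a subsequence converging to a null vector of the limit.

**Generating function.** As for the infinite driven lattice [16], we pass to $\Phi(z,t)=\sum_n\phi_nz^n$. Equation (5) becomes

$$i\dot\Phi=J(z/x+x/z)\Phi-J\psi_1 .$$

Its integrating factor is $e^{i\lambda(z)t}w(z,x)$ with $w$ periodic in $t$. Without higher harmonics,

$$w=\exp\Big[z\Big(\frac Cx+\frac b{2x^2}\Big)-\frac1z\Big(Cx+\frac{ax^2}2\Big)\Big].$$

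For a Floquet state, integration over one period gives

$$\big(e^{2\pi i(\lambda(z)-E)}-1\big)\,e^{i\lambda(z)t}\,w\,\Phi(z,t)=i\int_t^{t+2\pi}e^{i\lambda(z)t'}\,w\,J\psi_1\,dt'. \tag{6}$$

Let $R(z)$ be the integral at $t=0$. It is analytic for $z\ne0$. Thus $\Phi$ continues meromorphically, with poles only at roots. The state lies in $\ell^2_\rho$ exactly when there is no pole in $|z|\le\rho$.

We call a channel *dark* if $R$ vanishes at its roots, counted with multiplicity, so that it contributes no pole. In the physical case the roots of an open channel lie on $|z|=1$. Every open channel of a bound state is therefore dark.

**Complex time.** The function $\psi(t+i\ln\rho)$ is a Floquet state for the drive $J(\rho x)$, with the same $E$. Its generating function is $\Phi(\rho z,t+i\ln\rho)$. It has the same dark channels, and it is square summable exactly when $\psi\in\ell^2_\rho$. This is in the spirit of complex deformations in Floquet theory [17].

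With $\rho=r/\varepsilon$, the single-tone drive becomes

$$J=C+rx+\frac{\varepsilon^2}{rx}. \tag{7}$$

The limit $F\to0$, in which the physical band collapses, is now a regular limit to the *one-sided* drive $C+rx$.

### B. The undriven ladder and one-sided drives

For complex $C$, the eigenvalues of $H_0$ are the zeros of the entire function

$$D(E,C)=\sum_{n\ge0}\frac{(-C^2)^n}{n!\,\Gamma(n+1-E)}=C^EJ_{-E}(2C).$$

For $C\neq0$ the eigenvectors are $(-1)^nJ_{n-E}(2C)$, and their first component is nonzero.

With $Q=S-S^\dagger$ we have

$$[N,K]=Q,\qquad [N,Q]=K,\qquad [K,Q]=2|1\rangle\langle1| .$$

Differentiating in $C$ gives

$$e^{CQ}H_0e^{-CQ}=N+B,\qquad B=-2\int_0^C c\,e^{cQ}|1\rangle\langle1|e^{-cQ}\,dc .$$

Since $B$ is compact, $\|(E+m-N)^{-1}B\|\to0$ as $m\to\infty$ for $E\notin\mathbb Z$. Therefore

$$\|(E+m-H_0)^{-1}\|=O(1)\quad(m\to\infty), \tag{8}$$

locally uniformly in $C$ and $E\notin\mathbb Z$. It also follows that $\delta_k=k-E_k\to0$ as $k\to\infty$. Balancing the terms $n=0$ and $n=k$ of $D$ gives

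$$\delta_k=\frac{C^{2k}}{k!\,(k-1)!}\,[1+o(1)], \tag{9}$$

both as $C\to0$ and as $k\to\infty$.

For real $C$, let $e_k$ be the real normalized eigenvectors and $v_k=\langle1|e_k\rangle$. The identity $[H_0,[H_0,K]]=K+2C|1\rangle\langle1|$ yields

$$\big[(E_k-E_l)^2-1\big]\langle e_k|K|e_l\rangle=2Cv_kv_l. \tag{10}$$

In particular $E_k'(C)=-2Cv_k^2$, so $\delta_k>0$ for $C\ne0$.

Now take a one-sided drive $J=C+y+\gamma y^p$ with $y=ax$. Writing $\psi=x^E\sum_mu_my^m$ gives

$$(E+m-H_0)u_m=K(u_{m-1}+\gamma u_{m-p}). \tag{11}$$

The resolvent in Eq. (11) tends to zero as $m\to-\infty$. For a bound state the sequence $a^mu_m$ is bounded, so it must vanish for all sufficiently negative $m$. After shifting $E$ by an integer, *the series starts at $m=0$ with an eigenvector of $H_0$ of eigenvalue $E$*.

### C. Exact slopes and lifetimes

We prove Proposition 3. For a normalized bound state, $\alpha=\langle\phi|S|\phi\rangle$ is periodic. Equation (5) gives $\dot\alpha=iJx|\psi_1|^2$. Averaging, and integrating by parts, we obtain

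$$\overline{Jx|\psi_1|^2}=0,\qquad\overline{\alpha/x}=-\overline{J|\psi_1|^2},\qquad\overline{\alpha/x^2}=0 .$$

The first relation is a force balance analogous to Rellich's identity, and the third follows from its complex conjugate. The real part of the first gives

$$\overline{J^2|\psi_1|^2}=C\,\overline{J|\psi_1|^2}.$$

At $C=0$ this forces $\psi_1\equiv0$, and hence $\psi\equiv0$.

Since $\langle\psi|K|\psi\rangle=2\operatorname{Re}(\alpha/x)$, the Hellmann–Feynman formula now gives Eq. (4) with $\chi=\operatorname{Re}\overline\alpha$. We have $|\alpha|<1$ because $S$ has no eigenvector. This proves (a).

Isolated eigenvalues lie on analytic branches [18], and the band edges move with slope $\pm1$ in $F$. By (a), no branch can leave a gap as $F$ decreases. A branch starting from $E_k$ at $F=0$ cannot reach a band while $2F<\operatorname{dist}(E_k,\mathbb Z)$. This proves (b).

By Siegel's theorem, $J_0$ and $J_l$ have no common positive zero for integer $l\ge1$ [19, §15.28]. Thus $0$ is the only integer eigenvalue of $H_0(C_s)$.

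Restrict $H(t)-i\partial_t$ to the harmonics $|m|\le L$. At $F=0$ and $C$ near $C_s$, its eigenvalue $E_s$ is simple and isolated. The $m$th harmonic of the perturbed eigenvector is $O(F^{|m|})$, so this vector solves the full equation up to $O(F^{L+1})$. Duhamel's formula proves (c). ∎

### D. The single-tone radiation amplitudes

The curve $D=0$ in $\mathbb C^2$ is smooth. Indeed, nonzero Bessel zeros are simple, and $\partial_ED\ne0$ at the remaining points $(k,0)$. Let $\Sigma$ be its connected component through $(1,0)$.

**Lemma 4.** *$\Sigma$ contains $(E_k(C),C)$ for every $k\ge1$ and every real $C$.*

*Proof.* It suffices to join $(k,0)$ to $(k+1,0)$. By Eq. (9), for real $E$ slightly above $k$ there is a nonreal zero $C$ near $0$. Follow it as $E$ increases to $k+1$. It stays nonreal, because simple real zeros remain real.

It also stays bounded. Its normalized eigenvector $u$ has $\langle K\rangle=0$ and $\langle N\rangle=E$, so these vectors form a relatively compact set. If $|C|\to\infty$, a limit vector would satisfy $Ku=0$, which is impossible in $\ell^2$.

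Finally, $D(k+1,\cdot)$ has only real zeros, all simple except $C=0$ [19, Ch. XV]. Hence $C\to0$ as $E\to k+1$. ∎

Remove from $\Sigma$ the points where $C=0$, or $E\in\mathbb Z$, or $D(E+m,C)=0$ for some $m\ge1$. Call the rest $\Sigma^\circ$. By Eq. (9), none of these conditions holds identically near $(1,0)$, so the removed set is countable. By Eq. (8) it is closed. Hence $\Sigma^\circ$ is a connected Riemann surface.

On $\Sigma^\circ$, solve Eq. (11) with $\gamma=0$ and $\langle1|u_0\rangle=1$, and put $h(y)=\sum_m\langle1|u_m\rangle y^m$. By Eq. (8), the $u_m$ grow at most exponentially, locally uniformly. This gives a bound state for small $a$. Shifting time gives a Floquet state for every $a\ne0$, lying in some $\ell^2_\rho$, and shows that $h$ is entire.

Channel $j$ has the single root $z_j=(E-j)/a$. There $R(z_j)=2\pi a^{-j}c_j$, where

$$c_j=\operatorname*{Res}_{y=0}\;y^{j-1}(C+y)\,h(y)\exp\Big[\frac{(E-j)C}{y}-\frac{Cy+y^2/2}{E-j}\Big]. \tag{12}$$

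The radiation amplitude $c_j$ is analytic on $\Sigma^\circ$ and independent of $a$.

**Lemma 5.** *For each $j\in\mathbb Z$, $c_j$ has at most countably many zeros.*

*Proof.* We show that $c_j\neq0$ at points of $\Sigma^\circ$ approaching $(2,0)$. There $E=2-\delta$ with $\delta\simeq C^4/2$. Choose $|a|$ of order $|C|^2$, and put $\sigma=(C+ax)h(ax)$. Norms below are $L^2$ norms on $|x|=1$.

*The edge amplitude is dominated by one pole.* Consider Eq. (6) for $|z|=1$ and $0\le t\le2\pi$. The bracket on the left has modulus of order $|a|$. The integral on the right is

$$\int_t^{t+2\pi}e^{i(az+\delta)t'}\,x^2\sigma\,e^{zC/x}\,e^{-(Cx+ax^2/2)/z}\,dt'.$$

Replacing the first exponential by 1 costs $O(a)\|\sigma\|$. Since $\sigma$ has only nonnegative powers of $x$, the first two Taylor terms of $e^{zC/x}$ then integrate to zero. The integral is therefore $O(C^2)\|\sigma\|$. Hence $\Phi=O(\|\sigma\|)$ on $|z|=1$.

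The only root inside this circle is $z_2=-\delta/a$. By Eq. (6), the residue of $\Phi$ there is a constant times $e^{i\delta t}/w(z_2,x)$. Extract $\phi_1=e^{i\delta t}x\,h(ax)$ by Cauchy's formula and use $\|\sigma\|\le2|C|\,\|h\|$. This gives

$$\|h(ax)-\beta f\|=O(C)\,\|h\|,\qquad f=\frac1{x\,w(z_2,x)}, \tag{13}$$

where $\beta$ is a multiple of $c_2$. Since $h\not\equiv0$, we have $\beta\ne0$ for small $C$. This settles $j=2$.

*The other channels.* Put $\mu=E-j$. Take $C$ real if $j>2$ and imaginary if $j<2$. Choose $a^2=-\mu\delta$, with the sign of $a$ such that

$$\Lambda=\mu C/a=-aC/\delta>0 .$$

Then $\Lambda\to\infty$ as $C\to0$. Uniformly on $|x|=1$,

$$f=x^{-1}e^{\Lambda x+\mu x^2/2}\,[1+o(1)],\qquad w(z_j,x)=e^{\Lambda/x}\,[1+o(1)] .$$

Both have squared norm $O(I_0(2\Lambda))$, where $I_0$ is the modified Bessel function. Insert Eq. (13) into Eq. (12), and bound the errors by the Cauchy–Schwarz inequality. Laplace's method then gives

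$$\frac{a^{-j}c_j}{C\beta}=\overline{x^{j-1}e^{\mu x^2/2}e^{2\Lambda\cos t}}+o\big(I_0(2\Lambda)\big)=I_0(2\Lambda)\big[e^{(2-j)/2}+o(1)\big].$$

This is nonzero, so $c_j\not\equiv0$ on the connected surface $\Sigma^\circ$. ∎

### E. Absence of single-tone BICs

We prove Theorem 1. Let $\mathcal C$ consist of the real $C$-coordinates of the points of $\Sigma\setminus\Sigma^\circ$ and of the zeros of all the $c_j$. It is countable by Lemma 5.

Fix a real $C$ for which uncountably many $F$ support a BIC. We show that $C\in\mathcal C$. Let $Z$ be the set of $(E,F)$ that admit a bound state with channel 0 dark. Every BIC gives a point of $Z$ after an integer shift of $E$, so $Z$ is uncountable.

*Local structure.* At a point $P=(E_P,F_P)$, choose $\rho>1$ with no root in $1<|z|\le\rho$. Let $Z_P\subset Z$ be the set of nearby points at which such a state exists in $\ell^2_\rho$.

Darkness means that $R$ has zero remainder on division by $\varepsilon z^2-Ez+\varepsilon$. These are two linear conditions on $\psi(0)$, analytic in $(E,F)$ even at a band edge. Thus $Z_P$ is the set where an analytic Fredholm family has a kernel, so it is the zero set of a real-analytic function. It contains no segment with $F$ constant, since $U$ has only countably many eigenvalues.

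Suppose $P$ is a nonisolated point of $Z_P$. By Puiseux's theorem [20], $Z_P$ contains an injective analytic curve

$$F=F_P\pm\tau^\nu,\qquad E=E(\tau),$$

for small real $\tau$. Along it we can choose a nonzero null vector analytic in $\tau$.

If $\nu$ were even, $\tau$ and $-\tau$ would give eigenvectors of the same unitary operator with different eigenvalues. They would be orthogonal, yet have the same nonzero limit. So $\nu$ is odd, and the curve is a graph over an interval around $F_P$. By Eq. (4) it has Lipschitz constant at most 1.

*Continuation to $F=0$.* Countably many of the local sets $Z_P$ cover $Z$, so one of them has a nonisolated point. Extend the resulting graph maximally toward smaller $F$, as a 1-Lipschitz graph $E(F)$ in $Z$. Suppose it ends at a point $P$ with $F_P>0$.

For each $j$, the quantity $|E(F)-j|-F$ cannot decrease as $F$ decreases. Thus a channel that is open at $P$ is open along the whole graph, and contributes no pole. A channel that is closed at $P$ has its outer root beyond $\rho$ at all nearby points. The states near the end of the graph therefore lie in $\ell^2_\rho$.

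Consequently $P$ is a nonisolated point of the closed set $Z_P$, and the graph extends further. This contradiction shows that the graph reaches $F\to0$. It has a limit $E_*$, and $|E(F)-E_*|\le F$.

*The limit.* If $E_*\in\mathbb Z$, take $r=1/2$. In this case channel $E_*$ is always open and contributes no pole. Otherwise take $0<r<\operatorname{dist}(E_*,\mathbb Z)$. In both cases, for small $F$ there is no pole in $|z|\le r/\varepsilon$.

After the time shift we therefore have bound states of the drive (7). The limiting operator is Fredholm, so a subsequence converges to a bound state of $J=C+rx$. By Sec. III B, $E_*+j=E_k(C)$ for some $j$ and $k$.

If $(E_k,C)\notin\Sigma^\circ$, then $C\in\mathcal C$ by Lemma 4. Otherwise $E_*\notin\mathbb Z$, and the limit state is a multiple of the series of Sec. III D. The outer root of the dark channel tends to $E_*/r$, so $R(E_*/r)=0$. This says that $c_j(E_k,C)=0$, and again $C\in\mathcal C$.

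The same local description, with $C$ as a further variable, shows that the BIC parameter set is a countable union of compact sets. Fubini's theorem now gives zero area. ∎

### F. Exact BICs with one overtone

We prove Theorem 2. Start at $C=C_s$ and $E=0$. Since $0$ is the only integer eigenvalue of $H_0$, Eq. (11) with $u_0=e_s$ defines $u_m(\gamma)$ for all $m\ge1$.

*High levels.* Put $W_m(n)=J_{m-n}(2C)$ and $\theta_m=C^m/m!$. Then

$$(H_0-m)W_m=-CJ_m(2C)|1\rangle,\qquad|J_m(2C)|\le\theta_m .$$

For large $m$, the only eigenvalue within $1/2$ of $m$ is $E_m$. With a suitable sign, it follows that $e_m=W_m+O(\theta_m)$. Hence

$$\langle e_m|K|e_{m-1}\rangle=1+O(\theta_{m-1}),\qquad\delta_m=O(\theta_m|v_m|).$$

By Eq. (10), $\kappa_p=\langle e_p|K|e_s\rangle$ is nonzero, and

$$\delta_p/\kappa_p=O(p^2\theta_p)\to0\qquad(p\to\infty). \tag{14}$$

Define

$$T_m=\delta_m(m-H_0)^{-1}K=|e_m\rangle\langle e_m|K+O(\delta_m).$$

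All the errors above are summable. The products $T_m\cdots T_l$ are therefore uniformly bounded, and

$$\lim_{l\to\infty}\lim_{m\to\infty}\langle e_m|T_m\cdots T_{l+1}|e_l\rangle=1. \tag{15}$$

*Canceling the radiation.* The vectors $Y_m=\delta_1\cdots\delta_m\,u_m$ obey

$$Y_m=T_m\,(Y_{m-1}+\gamma q_mY_{m-p}),\qquad q_m=\delta_{m-p+1}\cdots\delta_{m-1}. \tag{16}$$

The second term is absent for $m<p$. Since $\sum q_m<\infty$, the $Y_m$ are bounded and the limit

$$A(\gamma)=\lim_{m\to\infty}\langle e_m|Y_m\rangle$$

exists. It is entire in $\gamma$ and real for real $\gamma$, and $A(0)$ does not depend on $p$. If $A\neq0$, Eq. (9) shows that $u_m$ grows faster than any exponential.

Put $\gamma=g/(q_p\kappa_p)$ with $|g|\le|A(0)|+1$, and let $p\to\infty$. By Eq. (14), the overtone term at $m=p$ in Eq. (16) is

$$\gamma q_pT_pe_s=g\,[e_p+o(1)].$$

Since $q_{m+1}/q_m=\delta_m/\delta_{m-p+1}$, Eq. (9) gives

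$$\sum_{m>p}|\gamma|q_m=O(\delta_p/|\kappa_p|)=o(1).$$

Thus the $Y_m$ are bounded uniformly in $p$ and $g$, and the later overtone terms are negligible. With Eq. (15),

$$A=A(0)+g+o(1),$$

uniformly in $g$. By Rouché's theorem, for large $p$ there is exactly one zero in this disk. It is simple, and real by conjugation symmetry. Call it $\gamma_*$, and fix $p$.

*The one-sided state is bound.* Take $r=1/2$. Let $\mathcal K=H(t)-i\partial_t$ act on periodic $\ell^2$-valued functions, with

$$J=C_s+rx+\gamma_*r^px^p .$$

By variation of constants, $\mathcal K$ is Fredholm with the same index as $U-1$. The symbol $e^{-2\pi irz}-1$ winds once, so the index is $-1$.

Consider the two sources $e_s$ and $x^Me_M$, with $M$ large. Suppose a linear combination of them lies in the range of $\mathcal K$. The negative harmonics of the solution vanish, as in Sec. III B. Solvability at harmonic 0 forces the coefficient of $e_s$ to be zero.

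The solution is then a multiple of the series $u_m(\gamma_*)$ plus the response to the second source. The series has limit amplitude $A(\gamma_*)=0$. By Eqs. (15) and (16), the response has a nonzero limit amplitude unless its coefficient vanishes. Square summability forces that coefficient to vanish too.

The cokernel therefore has dimension at least two, so the kernel is nontrivial. By Eq. (11), it is spanned by

$$u_*=\sum_{m\ge0}u_m(\gamma_*)\,r^mx^m .$$

*Restoring the physical drive.* The time shift with $\rho=r/\varepsilon=1/F$ turns the drive (1), with $G=2\gamma\varepsilon^p$, into

$$J=C+rx+\frac{\varepsilon^2}{rx}+\gamma\Big[(rx)^p+\Big(\frac{\varepsilon^2}{rx}\Big)^p\Big]. \tag{17}$$

The static term $V$ is unchanged. For this drive we solve $(\mathcal K+V-E)u=0$ for $(u,E,\gamma)$, with $\langle e_s|u_0\rangle=1$. The equation is real in the Fourier basis and analytic in $(C,\varepsilon^2,V)$.

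Its linearization at $(u_*,0,\gamma_*)$, with $(C,\varepsilon^2,V)=(C_s,0,0)$, is

$$(u',E',\gamma')\mapsto\mathcal Ku'-E'u_*+\gamma'r^px^pKu_*,\qquad\langle e_s|u_0'\rangle=0 .$$

One constraint and two extra unknowns change the index from $-1$ to $0$.

This map is injective. For a null vector, the negative harmonics vanish, and harmonic 0 gives $E'=0$ and $u_0'=0$. The remaining equations are the $\gamma$-derivative of Eq. (11), so

$$u'_m=\gamma'\,r^m\,\partial_\gamma u_m(\gamma_*).$$

Since $A'(\gamma_*)\ne0$, this sequence is square summable only if $\gamma'=0$.

The linearization is thus invertible. The implicit function theorem gives real-analytic functions $E$ and $\gamma$, and a locally unique solution. At $\varepsilon=0$ and $V=0$, harmonic 0 gives $E=E_s(C)$.

Undoing the time shift yields a physical Floquet state in $\ell^2_{1/F}$. This step also works with $V$, because a tridiagonal $V$ keeps the generator in Eq. (5) bounded and entire on every $\ell^2_\rho$. This proves (i).

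At a zero of $J_0$ we have $\sum_{n\ge1}J_n^2=1/2$. Hence $v_s^2=2J_1(2C_s)^2$ and $E_s'(C_s)=-4C_sJ_1(2C_s)^2$, which gives (ii).

For (iii), take BICs with $V=0$ and $(C,F,\gamma)\to(C_s,0,\gamma_*)$. Shift $E$ so that $|E|\le F$. Channel 0 is dark, and the other outer roots lie beyond $1/F$. The time-shifted states are therefore bound states of the drive (17).

By the compactness fact of Sec. III A, they converge to $u_*$ after normalization. Local uniqueness identifies them with the solution just constructed. Shrinking $\eta$ completes the proof. ∎

## IV. Conclusion

A single resonant tone produces long-lived surface states in the tilted lattice, but exact BICs are absent for almost all parameters. One weak overtone cancels the radiation to all orders. The resulting BICs occur in the window found numerically in Ref. [6], taken at small $F$, and in infinitely many further windows. They persist under weak static disorder when the overtone is retuned. The construction needs only the hopping modulation already present in the model, with a slightly different waveform.

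Some questions remain open. Theorem 1 does not exclude single-tone BICs on exceptional curves. The constants in Theorem 2 are not explicit, so we do not claim that it covers $F/\omega=1/8$ or the second harmonic $p=2$. We have also not treated the windows at zeros of $J_l$ with $l\ge1$, where two levels enter the continuum together.
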